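\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\qed}{\hfill$\square$\medskip}
\def\pf{\noindent{\it Proof.} }
\def\Gen{{\rm Gen}}
\def\var{\operatorname{var}}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\tO{\widetilde{\mathcal O}}
\def\fd{\mathfrak d}\def\fg{\mathfrak g}\def\fn{\mathfrak n}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\bf\large Context-free Grammars and\\ the Pak--Yeliussizov Conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
A sequence generated by a context-free grammar has a convergent, differentially algebraic exponential generating function $E$. Pak and Yeliussizov conjectured that if the ordinary generating function is differentially algebraic as well, then $E$ is D-finite. For every convergent $E$, and for equations of any order, we prove that their hypothesis forces $E$ to have finitely many singular points and only finitely many linearly independent branches. We deduce the conjecture itself for every convergent $E$ satisfying a first-order equation. This determines which varieties of increasing trees of bounded degree have a differentially algebraic ordinary generating function. We also prove the analogue of the conjecture for the polynomials $D^n(w)$ of an arbitrary grammar.

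\section{Introduction}

Following Chen \cite{Chen}, by a context-free grammar we mean a finite list of rules, each replacing a letter by a polynomial in the letters. The rules extend to a derivation $D$, the formal derivative, and a polynomial $w$ has the generating function
\[
\Gen(w,t)=\sum_{n\ge0}D^n(w)\frac{t^n}{n!}.
\]
The map $w\mapsto\Gen(w,t)$ is a ring homomorphism that turns $D$ into $d/dt$. So when the letters are given complex values, their generating functions solve a polynomial system of differential equations. Hence $\Gen(w,t)$ converges near $0$ and is \emph{differentially algebraic}: it satisfies a nonzero polynomial differential equation over $\C(t)$. A series satisfying a linear equation of this kind is \emph{D-finite}.

For example, the grammar $x\to xy$, $y\to x^2$ generates the polynomials $T_n(x)$ that count permutations by exterior peaks. Chen and Fu \cite{CF} derived from it Gessel's formula
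\begin{equation}\label{gessel}
\sum_{n\ge0}T_n(x)\frac{t^n}{n!}
=\frac{\sqrt{1-x}}{\sqrt{1-x}\cosh(t\sqrt{1-x})-\sinh(t\sqrt{1-x})}.
\end{equation}
They also treated the Andr\'e polynomials by means of a grammar of Dumont \cite{Dumont}. Such formulas concern exponential generating functions, and one may ask whether anything similar is possible for ordinary ones. For a sequence $(a_n)$, put
\[
E(t)=\sum_{n\ge0}a_n\frac{t^n}{n!},\qquad A(t)=\sum_{n\ge0}a_nt^n.
\]
One of these series is D-finite if and only if the other is. Pak and Yeliussizov \cite[Open Problem 2.4]{Pak} proposed that there is no other way for both to be differentially algebraic. We use the formulation in \cite{BDR}.

\medskip\noindent{\bf Conjecture.} {\it If the $a_n$ are rational and both $E$ and $A$ are differentially algebraic, then both are D-finite.}\medskip

Klazar \cite{Klazar} proved that $A$ is not differentially algebraic for the Bell numbers. Bostan, Di Vizio and Raschel \cite{BDR} did the same for many further sequences, including the Bernoulli and Euler numbers. Their method, like the theorem of Adamczewski, Dreyfus and Hardouin \cite{ADH}, needs a linear difference equation for $A$. In \cite{BDR} this comes from a linear equation for $E$ with coefficients polynomial in $e^t$. We know of no earlier result that allows an arbitrary equation for $E$.

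We say that a convergent series has \emph{finite type} if there is a finite set $\Sigma$ such that the series continues analytically along every path in $\C\setminus\Sigma$, and its branches at a point span a finite-dimensional space. Convergent D-finite series have finite type. Our main theorem shows that this consequence of the conjecture is true.

\begin{thm}\label{main}
Let $(a_n)$ be a complex sequence such that $E$ converges near $0$. If $E$ and $A$ are differentially algebraic, then $E$ has finite type. This remains true if the equation for $E$ is allowed entire coefficients and the equation for $A$ is allowed convergent power series as coefficients.
\end{thm}

For first-order equations we obtain the full conclusion.

\begin{thm}\label{first}
Suppose that $E$ converges near $0$ and that $\Pi(t,E,E')=0$ for a nonzero polynomial $\Pi$. If $A$ is differentially algebraic, even over the convergent power series, then $E$ and $A$ are D-finite.
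\end{thm}

When the letters are left as indeterminates, no restriction on the order is needed.

\begin{thm}\label{generic}
Let $D$ be the formal derivative of a grammar, let $K$ be the field of rational functions in the letters, and let $w\in K$. If $\sum_nD^n(w)t^n$ is differentially algebraic over $K(t)$, then it is D-finite over $K(t)$.
\end{thm}

We do not settle the whole conjecture. It remains open when $E$ diverges, which never happens for a grammar. It also remains open when $E$ has finite type, for instance when $E$ is entire, and satisfies no first-order equation.

Sections 2 and 3 use only the equation for $A$. They describe the singularities of $E$ along a ray. The algebra of singularities, the Stokes automorphism and its link with the linearized equation come from \'Ecalle's theory of resurgence \cite{Ecalle}; see also \cite{CNP,Malgrange}. The continuation theorems of Costin \cite{Costin} and Kamimoto \cite{Kamimoto} assume nondegeneracy conditions that an arbitrary equation need not meet, so we prove what we use. Wang and Zhong \cite{WZ} recently used the linearized equation to bound the number of leading exponential rates in Stokes jumps, with applications to permutation classes.

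Section 4 contains the main new argument, in which the two equations are used together. If a ray carries infinitely many singularities, the equation for $A$ forces many of them to have local monodromy of infinite order. These give too many independent solutions of the linearized equation for $E$. Section 5 proves Theorem \ref{first} and applies it to permutations and increasing trees. Section 6 gives an independent algebraic proof of Theorem \ref{generic}.

\section{The Algebra of Singularities}

In this section, we define a product of singularities by means of truncated Laplace transforms. No growth condition at infinity will be needed.

Let $\cE$ be the ring of entire functions of exponential type in $s$, and let $\partial=d/ds$. For $f=\sum f_ns^n/n!$ in $\cE$, put
\[
\check f(t)=\frac1{2\pi i}\sum_{n\ge0}(-1)^nf_nt^{-n-1}.
\]
Thus $e^{-s\xi}$ is sent to $1/(2\pi i(t-\xi))$. A compact convex set \emph{carries} $f$ if $\check f$ extends holomorphically to its complement.

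Given $\theta\in\R$, call ${\rm Re}(te^{-i\theta})$ the \emph{level} of $t$. Let $v(f)=v_\theta(f)$ be the supremum of those $c$ for which $\check f$ extends holomorphically to the half-plane of level less than $c$. P\'olya's indicator theorem \cite[Chapter 5]{Boas} states that
\[
v_\theta(f)=-\limsup_{r\to\infty}r^{-1}\log|f(re^{-i\theta})|.
\]
Hence $v(f+g)\ge\min(v(f),v(g))$, $v(fg)\ge v(f)+v(g)$ and $v(\partial f)\ge v(f)$. In particular, a product is carried by the sum of carriers of its factors.

Let $\tO$ be the ring of germs of holomorphic functions on the universal cover of a punctured disc about $0$. A \emph{singularity} is an element of the vector space $\cC=\tO/\C\{t\}$. Put
\[
(\rho U)(t)=U(te^{-2\pi i}),\qquad \var U=U-\rho U.
\]
The function $\var U$ depends only on the class $\varphi$ of $U$. If it continues along $(0,R]e^{i\theta}$, define
\[
\ell_\theta^R\varphi=\int_\gamma U(t)e^{-st}\,dt+\int_{ae^{i\theta}}^{Re^{i\theta}}\var U(t)\,e^{-st}\,dt,
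\]
where $\gamma$ is a small circle from $ae^{i(\theta-2\pi)}$ to $ae^{i\theta}$. This does not depend on $a$ or on the representative $U$. We omit $R$ when it is small. By Cauchy's formula, $f=\ell_\theta^R\varphi$ is carried by $[0,R]e^{i\theta}$, and
\begin{equation}\label{recover}
\check f-U,\quad\text{taken on }\theta-2\pi<\arg t<\theta,\quad\text{is holomorphic at }0.
\end{equation}
The difference is holomorphic on $|t|<R$ if $U$ is holomorphic for $0<|t|<R$ and $\theta-2\pi\le\arg t\le\theta$. By \eqref{recover}, $v(\ell_\theta\varphi)=0$ unless $\varphi=0$.

\begin{lem}\label{product}
There is a unique commutative algebra structure on $\cC$ such that $v_\theta(\ell_\theta(\varphi\psi)-\ell_\theta\varphi\cdot\ell_\theta\psi)>0$ for all $\theta$. If $\var\varphi$ and $\var\psi$ continue to an infinite open sector $\arg t\in J$, then so does $\var(\varphi\psi)$. For $\theta\in J$, the function $\ell^R_\theta(\varphi\psi)-\ell^R_\theta\varphi\cdot\ell^R_\theta\psi$ is then carried by $[R/2,2R]e^{i\theta}$.
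\end{lem}

\pf Suppose that both variations are holomorphic for $0<|t|\le R$ and $\arg t\in J$. The product $p_\theta=\ell^R_\theta\varphi\cdot\ell^R_\theta\psi$ is carried by $[0,2R]e^{i\theta}$. Changing $\theta$ to a nearby $\theta'$ changes each factor by an integral over an arc of radius $R$. So $v_\theta(p_\theta-p_{\theta'})>R/2$, and $\check p_\theta-\check p_{\theta'}$ extends holomorphically to $|t|<R/2$.

Therefore the functions $\check p_\theta$, placed on the sheets $\theta-2\pi<\arg t<\theta$, agree on overlaps after functions holomorphic on that disc are added. They define one function $U$ on the union of these sheets, for $0<|t|<R/2$.

Taking $J=\R$ and $R$ small, we define $\varphi\psi$ to be the class of $U$. By \eqref{recover}, it is characterized by the stated inequality for any one $\theta$. The algebra axioms follow from those of $\cE$. Taking the given $J$ and arbitrary $R$ proves the other assertions. \qed

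Since $\ell_\theta\rho=\ell_{\theta-2\pi}$, the map $\rho$ is an automorphism of $\cC$. Multiplication by $-t$ corresponds to $\partial$, so it is a derivation of $\cC$, again denoted by $\partial$.

Consider a series $b=p(s)+\sum_{n\ge0}\beta_ns^{-n-1}$, where $p$ is a polynomial and the Borel transform $\hat b=\sum\beta_nt^n/n!$ converges. We identify $b$ with the class of $(p(d/dt)t^{-1}+\hat b\log t)/(2\pi i)$. Then $\rho b=b$, $\var b=\hat b$, and
\[
\ell_\theta^Rb=p(s)+\int_0^{Re^{i\theta}}\hat b(t)e^{-st}\,dt.
\]
By the convolution theorem and integration by parts, this identification respects products.

Let $\cS$ consist of the singularities whose variation continues along every ray from $0$, apart from finitely many \emph{exceptional} directions modulo $2\pi$. By Lemma \ref{product}, it is a subalgebra. It contains the field $\cK$ of convergent Laurent series in $1/s$, whose Borel transforms are entire. Form the graded algebra
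\[
\cR=\bigoplus_{\mu\in\C}e^{-\mu s}\cS.
\]
We regard $e^{-\mu s}\varphi$ as a singularity at $\mu$, represented by $U(t-\mu)$, and call $\mu$ its \emph{weight}. Then $\partial$ is still multiplication by $-t$, and $\rho$ acts on each summand. We extend $\ell_\theta^R$ by keeping the factor $e^{-\mu s}$. The component of $G$ of weight $\mu$ is written $G_\mu$.

Fix $\theta$, and let $v(G)$ be the least level of a weight of $G$. A wide hat denotes completion with respect to $v$. Thus $\widehat\cR$ consists of formal sums with finitely many weights below each level. For small $\varepsilon>0$, the limits
\[
\cL^\pm G=\lim_{R\to\infty}\ell^R_{\theta\pm\varepsilon}G\qquad(G\in\cR)
\]
exist in $\widehat\cE$ and do not depend on $\varepsilon$. By Lemma \ref{product}, they give homomorphisms $\widehat\cR\to\widehat\cE$ commuting with $\partial$. They agree on $\cK$. The transforms of the components of least level are carried by disjoint parallel segments, so \eqref{recover} gives
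\begin{equation}\label{isometry}
v(\cL^\pm G)=v(G).
\end{equation}
In particular, $\cL^\pm$ are injective.

\section{The Stokes Automorphisms}

In this section, we assume that $E$ converges and that $A$ is differentially algebraic over the convergent series. Put
\[
F=\sum_{n\ge0}a_ns^{-n-1},
\]
so that $\var F=E$. We shall express $\cL^+F$ in the form $\cL^-G$ and read off the singularities of $E$ from $G$. For example, let $a_n=n!$ and $\theta=0$. Then $E=1/(1-t)$, and the residue theorem gives
\begin{equation}\label{euler}
\cL^+F=\cL^-(F+2\pi ie^{-s}).
\end{equation}

Choose a nonzero $Q\in\cK[y_0,y_1,\ldots]$ of least total degree vanishing at $y_j=\partial^jF$. By minimality, the values $b_j$ of $\partial Q/\partial y_j$ at $F$ are not all zero. After multiplying $Q$ by a power of $s$, we may assume that the $b_j$ lie in $\C[[1/s]]$ and that their constant terms $b_j(\infty)$ are not all zero. Define
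\[
L=\sum_jb_j\partial^j,\qquad P(t)=\sum_jb_j(\infty)(-t)^j\neq0,\qquad
k(t,\xi)=\sum_j\hat b_j(t-\xi)(-\xi)^j.
\]
On any sufficiently small disc, with a base point $t_0$, we have the Volterra operator
\[
\Lambda U(t)=P(t)U(t)+\int_{t_0}^tk(t,\xi)U(\xi)\,d\xi.
\]
Moving $t_0$ within the domain of $U$ changes $\Lambda U$ by a function holomorphic on the whole disc.

\begin{lem}\label{volterra}
\begin{enumerate}
\item[(a)] Suppose $P(t_0)\ne0$. Then $\Lambda$ is injective on germs at $t_0$. If $\Lambda U$ continues along a path in the disc avoiding the zeros of $P$, then so does $U$.
\item[(b)] Let $f\in\cE$ with $v(f)\ge c$, let $\mu$ have level $c$, and put $g=\sum_j(\ell_\theta b_j)\partial^jf$. Then $\check g-\Lambda\check f$, taken near $\mu$ at levels less than $c$, is holomorphic at $\mu$. In particular, $\Lambda$ induces $L$ on $e^{-\mu s}\cC$.
\item[(c)] The kernel of $L$ on $e^{-\mu s}\cC$ has dimension at most the multiplicity of $\mu$ as a zero of $P$.
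\end{enumerate}
\end{lem}

\pf (a) After division by $P$ we have a Volterra equation of the second kind. Its Neumann series converges near the path and gives the unique solution.

(b) The transform of $\partial^jf$ is $(-t)^j\check f$ plus a polynomial. The transform of $e^{-s\xi}f$ is $\check f(t-\xi)$. So, up to a holomorphic function, $\check g$ is $\Lambda\check f$ with the lower limit $t_0$ replaced by $t-Re^{i\theta}$. Take $t_0=\mu-Re^{i\theta}$. The integral between these two lower limits is holomorphic at $\mu$.

(c) Let $m$ be the multiplicity, and let $U_0,\ldots,U_m$ represent elements of the kernel. Choose a small closed disc about $\mu$, containing no other zero of $P$, on which every $\Lambda U_i$ is holomorphic. Consider the Banach space of functions continuous on this disc and holomorphic inside. On it, $\Lambda$ is multiplication by $P$ plus a compact operator, so it has index $-m$. It is injective by (a), so its cokernel has dimension $m$. Hence some nontrivial combination $U$ of the $U_i$ satisfies $\Lambda U=\Lambda h$ with $h$ holomorphic. By (a), $U=h$. \qed

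\begin{lem}\label{rays}
We have $F\in\cS$. If $u\in e^{-\mu s}\cC$ and $Lu\in\cR$, then $u\in\cR$.
\end{lem}

\pf Suppose that $E$ continues along $[0,t_1)$ and that $P(t_1)\ne0$. We show that $E$ is holomorphic at $t_1$. Choose $m$ so that all coefficients of $s^{-m}Q$ vanish at $s=\infty$. The Borel transform of $s^{-m}Q(F)=0$ is a sum of convolutions
\[
t^d\int_{\xi_0+\cdots+\xi_d=1,\ \xi_l\ge0}h(t\xi_0)\prod_{l=1}^d(-t\xi_l)^{j_l}E(t\xi_l)\,d\xi_1\cdots d\xi_d,
\]
with $h$ entire. Fix a small $\eta>0$. The part where $\xi_1,\ldots,\xi_d\le1-\eta$ is holomorphic at $t_1$. Elsewhere exactly one of $\xi_1,\ldots,\xi_d$ exceeds $1-\eta$, and these parts add up to
\[
\sum_j\int_{(1-\eta)t}^t\var(s^{-m}b_j)(t-\xi)\,(-\xi)^jE(\xi)\,d\xi.
\]
This sum is therefore holomorphic at $t_1$. It remains so if the lower limit is replaced by $t_0=(1-\eta)t_1$. Differentiating $m$ times shows that $\Lambda E$ is holomorphic at $t_1$, and Lemma \ref{volterra}(a) applies. Thus $F$, and hence every $b_j$, lies in $\cS$.

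Now let $U$ represent $u$. Take a ray from $\mu$ that meets no zero of $P$ other than $\mu$, and whose direction is not exceptional for $Lu$ or the $b_j$. With $t_0$ on this ray close to $\mu$, and $\gamma$ the circle about $\mu$ ending at $t_0$, we have
\[
\var(Lu)(t)=P(t)\var U(t)+\int_\gamma k(t,\xi)U(\xi)\,d\xi+\int_{t_0}^tk(t,\xi)\var U(\xi)\,d\xi.
\]
Suppose that $\var U$ continues along $(\mu,t_1)$. If $\gamma$ is small enough, the integral over $\gamma$ is holomorphic along $[t_0,t_1]$. Splitting the last integral at a point close to $t_1$ shows that $\Lambda(\var U)$ is holomorphic at $t_1$. By Lemma \ref{volterra}(a), so is $\var U$. \qed

Let $\cA$ be the smallest graded subalgebra of $\cR$ that contains $\cK$ and $F$, is stable under $\partial$, and contains every $u\in e^{-\mu s}\cC$ with $Lu\in\cA$. It exists by Lemma \ref{rays}. Since $\rho$ commutes with $L$ and fixes $\cK$ and $F$, we have $\rho\cA=\cA$. By Lemma \ref{volterra}(c), all weights of $\cA$ lie in the additive group $\Gamma$ generated by the zeros of $P$.

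\begin{prop}\label{stokes}
For each $\theta$ there is a unique automorphism $S=S_\theta$ of $\widehat\cA$ with $\cL^+=\cL^-S$. It is $\cK$-linear and commutes with $\partial$. For homogeneous $u\neq0$ we have $v(Su-u)>v(u)$. Moreover, $S_\theta\rho=\rho S_{\theta-2\pi}$.
\end{prop}

\pf We show that $\cL^+u\in\cL^-\widehat\cA$ by induction on the construction of $\cA$. Sums, products and derivatives cause no difficulty, so two cases remain. In each of them, $y=\cL^+u$ is a zero of $\cL^-\Phi$ for a differential polynomial $\Phi$ over $\widehat\cA$.

\smallskip\noindent Case 1: $u=F$. Take $\Phi=Q$. Let $W=W_0$ be the additive monoid generated by the zeros of $P$ of positive level.

\smallskip\noindent Case 2: $u$ is homogeneous and $Lu=g$, where $Sg$ and $SF$ are known and $SF$ has weights in $W_0$. Take $\Phi(y)=\sum_j(Sb_j)\partial^jy-Sg$. Let $W=W_0+W_1$, where $W_1$ consists of the zeros of $P$ and the weights of $u$ and $Sg$.

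\smallskip In both cases $W$ has finitely many points below each level. Suppose that $G\in\cA$ has weights in $W$ and equals $u$ plus terms of higher level. Put $h=y-\cL^-G$, and suppose that $v(u)<c=v(h)<\infty$. Unless $y=\cL^-u$, the choice $G=u$ meets these conditions. Taylor's formula gives
\[
v\Big(\cL^-(\Phi(G))+\sum_j(\cL^-b_j)\partial^jh\Big)>c.
\]
By \eqref{isometry}, $\Phi(G)$ has no component of level less than $c$. Write its components of level $c$ as $-g_\nu$. Their weights lie in $W$.

Choose $f\in\cE$ with $v(h-f)>c$. By Lemma \ref{volterra}(b), near each point $\nu$ of level $c$, the function $\Lambda\check f$ represents $g_\nu$. By Lemma \ref{volterra}(a), $\check f$ continues to the universal cover of a punctured disc about $\nu$. There it defines a singularity $u_\nu$ with $Lu_\nu=g_\nu$, so $u_\nu\in\cA$. Moreover, $u_\nu=0$ unless $g_\nu\ne0$ or $P(\nu)=0$.

The transform of $f-\sum_\nu\ell_\theta u_\nu$ extends across the whole line of level $c$ and is holomorphic at infinity. Hence replacing $G$ by $G+\sum u_\nu$ increases $v(h)$. Some $u_\nu$ is nonzero, so $c$ is the level of a point of $W$. The process therefore terminates or converges, and it yields $Su$ with weights in $W$.

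Exchanging $+$ and $-$ gives the inverse of $S$. The remaining assertions follow from the construction, the injectivity of $\cL^-$, and $\ell_\theta\rho=\ell_{\theta-2\pi}$. \qed

\begin{lem}\label{meaning}
Let $u\in\cA$ have weight $\mu$. The weights of $S_\theta u$ lie on the ray $\mu+[0,\infty)e^{i\theta}$. The function $\var u$, taken at $\arg(t-\mu)=\theta$, continues along this ray if these weights are passed on the left. At a point $\nu\ne\mu$ of the ray, reached with $\arg(t-\nu)=\theta-\pi$, it represents the singularity $-(S_\theta u)_\nu$.
\end{lem}

\pf For simplicity of notation take $\theta=\mu=0$, and write $Su=\sum u_\nu$. For large $R$ and sufficiently small $\varepsilon$, put $f=\ell^R_\varepsilon u$, and put $f_\nu=\ell^R_{-\varepsilon}u_\nu$ for ${\rm Re}\,\nu\le R$. Then $\check f-\sum\check f_\nu$ extends to a holomorphic function $h$ on ${\rm Re}\,t<R\cos\varepsilon$.

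Suppose that there are nonreal weights, and let $\nu$ be one with least real part. Take $R$ large and $\varepsilon<|\arg\nu|$, and approach $\nu$ horizontally from the left. The transforms of $f$ and of all other $f_{\nu'}$ are holomorphic along this approach and at $\nu$. By \eqref{recover}, $u_\nu=0$, a contradiction.

The jump of $\check f$ across the segment of direction $\varepsilon$ is $\var u$. Above this segment, $\check f=h+\sum\check f_\nu$. Hence on $0<\arg t<\varepsilon$, within the domain of $h$, we have
\[
\var u=\check f-h-\sum_\nu\check f_\nu.
\]
Here $\check f$ is holomorphic near the positive axis, so the assertion follows from \eqref{recover}. \qed

Suppose that the weights of $G\in\cA$ lie on a line of direction $\theta$. Beyond these weights, let $V_G$ be the sum of the continuations of the $\var G_\mu$ given by Lemma \ref{meaning}. At a later point $\nu$, the function $V_G$ extends to a representative $U$ of $\varphi=-(S_\theta G)_\nu$. We may wind around $\nu$ and leave with $\arg(t-\nu)=\theta-2\pi m$, for any $m\in\Z$. The outgoing branch is $\rho^mU$, and passing on the left corresponds to $m=1$. So the outgoing branch is
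\begin{equation}\label{wind}
V_{G'},\qquad\text{where}\quad G'=G+\frac{\rho^m-\rho}{1-\rho}\,\varphi.
\end{equation}
The fraction denotes a Laurent polynomial in $\rho$. We call $\rho^m\varphi$ the \emph{exit singularity} at $\nu$.

\section{Finiteness of the Singularities}

In this section, we prove Theorem \ref{main}. We keep the assumptions of Section 3. The equation for $E$ first enters in Proposition \ref{key}.

A derivation of $\cA$ is homogeneous of weight $\omega$ if it adds $\omega$ to weights. Let $\fd$ be the span of the homogeneous derivations that commute with $\partial$ and vanish on $\cK$. The algebraic torus $\T={\rm Hom}(\Gamma,\C^*)$ acts on $\cA$ through the grading, and its Lie algebra acts by elements of $\fd$. One of these is the derivation $H$ that multiplies a homogeneous element by its weight.

\begin{lem}\label{bridge}
For every $u\in\cA$, the space $\fd u$ is finite-dimensional.
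\end{lem}

\pf The property is preserved by sums, products and $\partial$. Applying $X\in\fd$ to $Q(F)=0$ gives $L(XF)=0$. If $Lu=g$, then $L(Xu)=Xg-\sum_j(Xb_j)\partial^ju$. By Lemma \ref{volterra}(c), the kernel of $L$ has dimension at most $\deg P$. The lemma follows by induction. \qed

Let $\Theta$ be either $\R$ or a coset $\theta+2\pi\Z$. Call a subspace $B\subset\cA$ \emph{closed} if it is graded, $\rho B=B$, and $S_\theta B\subset\widehat B$ for all $\theta\in\Theta$. Solving $S_\theta G=u$ level by level shows that then $S_\theta^{-1}B\subset\widehat B$ as well. Let $M$ be the smallest closed subspace containing $F$.

Let $\fg$ be the Lie algebra spanned by the homogeneous elements of $\fd$ that preserve every closed subspace. It contains the derivations coming from $\T$, and it is normalized by $\T$ and $\rho$. Let $\fn$ be the span of its homogeneous elements whose weights are nonzero and have an argument in $\Theta$.

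If $X\in\fg$ and $\theta\in\Theta$, the homogeneous components of the derivations $S_\theta^{\pm1}XS_\theta^{\mp1}$ belong to $\fg$. By Lemma \ref{bridge}, only finitely many of them act nontrivially on a given $u\in\cA$. Therefore
\begin{equation}\label{conj}
S_\theta^{\pm1}XS_\theta^{\mp1}u\in\fg u.
\end{equation}

\begin{lem}\label{words}
A graded subspace that is invariant under $\rho^{\pm1}$ and stable under $\fn$ is closed. Consequently, $M$ is spanned by the elements $X_1\cdots X_dF$ with $d\ge0$ and $X_i\in\fn$.
\end{lem}

\pf By Lemma \ref{meaning}, the components $Y_\omega$ of $Y=S_\theta HS_\theta^{-1}-H$ have weights on $(0,\infty)e^{i\theta}$, so they lie in $\fn$. If $u$ has weight $\mu$, then $G=S_\theta u$ satisfies $(H+Y)G=\mu G$. That is,
\[
(\nu-\mu)G_\nu=-\sum_{\nu'}Y_{\nu-\nu'}G_{\nu'},
\]
where $\nu'$ runs over the finitely many weights of $G$ preceding $\nu$. Induction proves the first assertion. It applies to the span in the second assertion, which is contained in $M$. \qed

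For a closed $B\subset M$ and $\theta\in\Theta$, define
\[
N_\theta(B)=\{u\in M\colon S_\theta u\in M+\widehat B\}.
\]
Since $S_\theta Xu=(S_\theta XS_\theta^{-1})S_\theta u$, relation \eqref{conj} shows that $N_\theta(B)$ is stable under $\fg$. Being stable under $H$, it is \emph{graded}.

The next proof adapts the standard dimension argument for a group generated by irreducible algebraic families.

\begin{lem}\label{orbit}
If $F\in N_\theta(B)$ for all $\theta\in\Theta$, then $M/B$ is finite-dimensional.
\end{lem}

\pf By Lemma \ref{words}, $N_\theta(B)=M$. So $S_\theta$ induces a linear map on $M/B=(M+\widehat B)/\widehat B$. By \eqref{conj}, $S_\theta(\fg u)=\fg(S_\theta u)$ for $u\in M/B$. Elements of $\T$ have the same property.

For $\theta_1,\ldots,\theta_m\in\Theta$, consider the map
\[
\T^{m+1}\to M/B,\qquad(\tau_0,\ldots,\tau_m)\mapsto u=\tau_mS_{\theta_m}\cdots\tau_1S_{\theta_1}\tau_0F.
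\]
It is a regular map into a finite-dimensional subspace. Differentiating with respect to $\tau_i$ inserts an element of $\fg$, which can be moved to the far left. So the image of the differential lies in $\fg u$, and $\dim\fg u\le\dim\fd F$. The Zariski closure $O$ of the image is thus irreducible, $\T$-stable, and of dimension at most $\dim\fd F$. Choose $m$ and the $\theta_i$ so that $\dim O$ is maximal.

For $\theta\in\Theta$, the closure of $\T S_\theta O$ is a variety of the same kind. It contains $O$, because $\tau S_\theta\tau^{-1}u\to u$ when $\tau(\mu)=\exp(-r\,{\rm Re}(\mu e^{-i\theta}))$ and $r\to\infty$. By maximality it equals $O$. The same limit shows that $F\in O$. So the span of $O$ is finite-dimensional, is graded, contains $F$, and is stable under every $S_\theta$.

Let $M'$ be spanned by all elements obtained from $F$ by repeatedly applying some $S_\theta$ and taking a component. We have shown that its image in $M/B$ is finite-dimensional. Since $\rho F=F$ and $S_\theta\rho=\rho S_{\theta-2\pi}$, the space $M'$ is closed. Hence $M'=M$. \qed

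Call $\lambda\in\C^*$ \emph{good} if $\lambda=1$ or $\lambda$ is not a root of unity. For example, $\rho$ has good eigenvalues on the classes of $\log t$ and $t^{\sqrt2}$, but not on that of $\sqrt t$.

\begin{lem}\label{good}
Let $\Theta=\theta+2\pi\Z$. The weights of $M$ lie on $[0,\infty)e^{i\theta}$, there are finitely many below each level, and each $M_\mu$ is finite-dimensional. If $B\subset M$ is closed and $M/B$ is infinite-dimensional, then $\rho$ has a good eigenvalue on $(M/B)_\mu$ for infinitely many $\mu$.
\end{lem}

\pf Here $\fn$ is a Lie algebra. Filter $M$ by the length $d$ of the words $X_1\cdots X_dF$. Modulo shorter words, the $X_i$ may be permuted, so the word depends only on the vectors $X_iF$. Hence, for every closed $B$, the associated graded space of $M/B$ is the quotient of the polynomial ring ${\rm Sym}(\fn F)$ by an ideal. This description respects weights and the action of $\rho$.

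The space $\fn F$ is finite-dimensional, with weights on $(0,\infty)e^{i\theta}$. Taking $B=0$ gives the first assertions. Now choose a basis of $\fn F$ consisting of homogeneous generalized eigenvectors of $\rho$. If $M/B$ is infinite-dimensional, one of them is not nilpotent in the quotient ring. Let it have weight $\omega$ and eigenvalue $\lambda$. Its $n$th power is a nonzero generalized eigenvector of weight $n\omega$ and eigenvalue $\lambda^n$. Finally, $\lambda^n$ is good for infinitely many $n$. \qed

\begin{prop}\label{key}
Suppose in addition that $E$ satisfies a nonzero polynomial differential equation with entire coefficients. Then $S_\theta F$ has finitely many components for every $\theta$.
\end{prop}

\pf Take $\Theta=\theta+2\pi\Z$, $S=S_\theta$ and $N=N_\theta(0)$. Assume that $F\notin N$. We reach a contradiction in four steps.

\smallskip\noindent Step 1. The subspace $N'=\bigcap_{m\in\Z}\rho^mN$ is closed by Lemma \ref{words}. We claim that $M/N'$ is infinite-dimensional. Otherwise there is a homogeneous $u\in M\setminus N$ whose weight $\mu$ has maximal level. By \eqref{conj}, $u'=(S^{-1}HS-H)u$ is a finite sum of elements of $M$ of higher level, so $u'\in N$. Then $(H-\mu)Su=Su'$ has finitely many components. This gives $u\in N$, a contradiction.

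\smallskip\noindent Step 2. Fix a homomorphism $\alpha\colon\C^*\to(\C,+)$ whose kernel is the group of roots of unity. One exists because the quotient is a rational vector space of the same dimension as $\C$. On a space where $\rho$ is locally finite, define operators $\delta$ and $\kappa$ on the generalized $\lambda$-eigenspace by
\[
\delta=\alpha(\lambda)+\log(\rho/\lambda),\qquad\kappa=\frac{\delta}{1-\rho}.
\]
These expressions are to be expanded in powers of $\rho-\lambda$. For $\lambda=1$, the expansion of $\kappa$ has constant term $-1$. Thus $\delta=(1-\rho)\kappa$, and $\kappa$ is invertible on the generalized eigenspace of each good $\lambda$. Both operators commute with all $\rho$-equivariant maps.

By Step 1 and Lemma \ref{good}, $\kappa M_\mu\not\subset N'$ for infinitely many $\mu$. Since $\kappa M_\mu$ is invariant under $\rho^{\pm1}$, we get
\begin{equation}\label{active}
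\kappa M_\mu\not\subset N\quad\text{for infinitely many }\mu.
\end{equation}

\smallskip\noindent Step 3. Consider paths that run outward along the ray of direction $\theta$ and wind arbitrarily around each nonzero weight of $M$ that they meet. By \eqref{wind}, continuing $E=V_F$ along such a path gives $V_G$, where $G\in M$ and $G_0=F$. We claim that every such path can be prolonged past a further point whose exit singularity $\psi$ satisfies $\kappa\psi\notin N$.

Let $B\subset M$ be spanned by the exit singularities at all further points of all prolongations. It is graded and invariant under $\rho^{\pm1}$. If $\psi$ is one of these singularities, then $\var\psi$ is the difference of two outgoing branches. Continue both by passing all later points on the left. Lemma \ref{meaning} shows that each later component of $S\psi$ is a difference of two elements of $B$. So $B$ is closed.

If the given path is prolonged by passing everything on the left, the same lemma shows that all but finitely many components of $SG$ lie in $B$. Thus $G\in N_\theta(B)$. This space is graded, so it contains $G_0=F$. By $\rho$-invariance, the same holds for every element of $\Theta$. Lemma \ref{orbit} now gives $M_\mu\subset B$ for all $\mu$ of large level. The claim follows from \eqref{active}.

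\smallskip\noindent Step 4. Choose an equation for $E$ with entire coefficients and least total degree, and let $r$ be its order. Its linearization at $E$ is a nonzero linear operator of order at most $r$. It remains nonzero under analytic continuation.

By Step 3, there is one path with exit singularities $\psi_0,\ldots,\psi_r$, at distinct points in this order, such that $\kappa\psi_j\notin N$ for all $j$. Let $U_j$ be the outgoing branch of $E$ representing $\psi_j$. A nonzero polynomial in $\rho$ kills $\psi_j$, and its product with $\rho-1$ kills $U_j$.

Consider the ring of elements of $\tO$, centered at the point in question, on which $\rho$ is locally finite. Here the product is the ordinary product of functions. As $\rho$ is an automorphism of this ring, $\delta$ is a derivation of it. Moreover, $\delta$ commutes with $d/dt$ and kills entire functions. Applying $\delta$ to the equation for $U_j$, we find that
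\[
\delta U_j=\var(\kappa\psi_j)
\]
solves the linearization at $U_j$.

Continue this solution to the end of the path. By \eqref{wind}, it becomes $V_{G^{(j)}}$, where $G^{(j)}\in M$ is $\kappa\psi_j$ plus terms of higher level. These $r+1$ functions solve the same nonzero linear equation of order at most $r$. Hence $V_G=0$ for some nontrivial combination $G=\sum c_jG^{(j)}$.

By Lemma \ref{meaning}, $SG$ has no component beyond the end of the path, so $G\in N$. If $j$ is the least index with $c_j\ne0$, then $c_j\kappa\psi_j$ is a component of $G$. Since $N$ is graded, $\kappa\psi_j\in N$. This is the desired contradiction. \qed

\noindent{\it Proof of Theorem \ref{main}.}
Take $\Theta=\R$. By Proposition \ref{key} and Lemma \ref{orbit} with $B=0$, the space $M$ is finite-dimensional. Let $\Sigma$ be its set of weights.

For $t\notin\Sigma$, let $\mathcal V_t$ be spanned by the germs at $t$ of the functions $\var u$, where $\mu\in\Sigma$ and $u\in M_\mu$. Each is continued along the segment from $\mu$ to $t$, passing intermediate points of $\Sigma$ on the left. The choice of $\arg(t-\mu)$ is immaterial, since $\rho M=M$.

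Consider the points of $\Sigma$ on one half-line issuing from $t$. By \eqref{wind}, passing on the right replaces $V_u$ by $V_{u+u'}$, where $u'\in M$ has weights between $\mu$ and $t$. This change is triangular, so the germs coming from that half-line have the same span under either convention. For $t'$ close to $t$, the segments from these points to $t'$ all pass on the same side. Therefore $\mathcal V_{t'}$ is the analytic continuation of $\mathcal V_t$.

So the spaces $\mathcal V_t$ form a local system of finite rank on $\C\setminus\Sigma$. Near $0$ it contains $\var F=E$. Hence $E$ has finite type. \qed

\section{First-order Equations and Increasing Trees}

In this section, we deduce Theorem \ref{first} and turn to examples. By Theorem \ref{main}, it suffices to prove the following statement. It is a variant of the theorems of Malmquist type discussed in \cite{Eremenko}.

\begin{prop}
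A series $E$ of finite type that satisfies a first-order algebraic differential equation over $\C(t)$ is D-finite.
\end{prop}

\pf Algebraic series are D-finite, so we may assume that $K=\C(t,E,E')$ is a function field of one variable over $\C(t)$. It contains all derivatives of $E$. Let $\Delta_n$ be the least effective divisor of $K/\C(t)$ that bounds the poles of $E,E',\ldots,E^{(n)}$. Suppose that $E$ is not D-finite. Riemann--Roch spaces are finite-dimensional, so $\deg\Delta_n\to\infty$.

\smallskip\noindent Case 1: $E$ has infinitely many branches. Let $E_1,\ldots,E_m$ be a basis of their span at some point, and let $\cM$ be the field of meromorphic germs there. The Zariski closure in $\C^m$ of the set of branches contains an irreducible curve $Y$, with coordinate functions $c_i$. Every differential relation of $E$ over $\C(t)$ holds at each point of $Y$. So we have a homomorphism
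\[
\C(t)[E,E',\ldots]\to\cM(Y),\qquad E^{(n)}\mapsto\sum_ic_iE_i^{(n)}.
\]
The image of $E$ is nonconstant on $Y$, hence transcendental over $\cM$. The source has transcendence degree one, so the map is injective. It defines a nonconstant, hence surjective, morphism of complete curves. Thus every place of $K/\C(t)$ lies below a place of $\cM(Y)/\cM$. But the poles of $\sum c_iE_i^{(n)}$ are bounded by those of the $c_i$. So $\deg\Delta_n$ is bounded, a contradiction.

\smallskip\noindent Case 2: $E$ has finitely many branches. As $E$ is not algebraic, some branch has an essential singularity at $\infty$ or at some $\mu\in\Sigma$. Substitute $t=z^q$ or $t=\mu+z^{-q}$, for a suitable $q\ge1$. We may then regard this branch, again called $E$, as holomorphic for large $|z|$ with an essential singularity at $z=\infty$.

Let $m(r)$ be the mean of $\log^+|E|$ on $|z|=r$, so that $m(r)/\log r\to\infty$. Fix a large $n$, and put $\Omega=\max(1,|E|,\ldots,|E^{(n)}|)$. By the lemma on the logarithmic derivative \cite{Hayman}, the mean of $\log^+|E^{(j)}/E|$ is $o(m(r))$ outside a set of $r$ of finite measure. (The lemma applies here because $E$ is an entire function times a function meromorphic at $\infty$.) For such $r$, the mean of $\log\Omega$ is at most $(1+o(1))m(r)$.

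Let $f\in K$ have poles bounded by $\Delta_n$, and let $\zeta$ be an indeterminate. By the valuative criterion, $\zeta f$ is integral over $\C(t)[\zeta,\zeta E,\ldots,\zeta E^{(n)}]$. Hence
\[
f^d+p_1f^{d-1}+\cdots+p_d=0,
\]
where $p_i$ is a polynomial over $\C(t)$ of degree at most $i$ in $E,\ldots,E^{(n)}$. So, for large $|z|$, the function $f$ is holomorphic and $|f|\le|z|^{O(1)}\Omega$.

By Riemann's inequality, for large $n$ there is a nonzero $g\in K$ with divisor at least $2\Delta_0-\Delta_n$. The bound just proved applies to both $g$ and $gE^2$. The mean of $\log|g|$ is convex in $\log r$, so it is at least $-O(\log r)$. Averaging the identity
\[
2\log^+|E|=\log\max(|g|,|gE^2|)-\log|g|
\]
gives $2m(r)\le(1+o(1))m(r)$ for arbitrarily large $r$, a contradiction. \qed

The one-letter grammar $x\to\phi(x)$ generates the variety of increasing trees with degree function $\phi$. The weighted number of trees with $n$ vertices is $D^n(x)|_{x=0}$.

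\begin{cor}\label{trees}
Let $D$ be the formal derivative of the grammar $x\to\phi(x)$, where $\deg\phi=d\ge2$. Let $w$ be a nonconstant polynomial, and suppose that $\phi(x_0)\ne0$. Then $\sum_nD^n(w)|_{x=x_0}t^n$ is differentially algebraic if and only if $\phi$ is a constant times a power of a linear polynomial.
\end{cor}

\pf We have $E=w(X)$, where $X'=\phi(X)$ and $X(0)=x_0$. By Theorem \ref{first}, we must decide when $E$ is D-finite. Its derivatives are polynomials in $X$ of strictly increasing degrees, so this happens exactly when $X$ is algebraic. Equivalently, $1/\phi$ has an algebraic antiderivative $R$, which is then rational.

If $\phi$ has $m$ distinct zeros, then $R$ has $d-m$ poles, counted with multiplicity. Since $R-R(\infty)$ vanishes to order $d-1$ at infinity, $m=1$. The converse is clear. \qed

For example, the increasing trees in which every vertex has at most $d\ge2$ children have $\phi=\sum_{i\le d}x^i/i!$. So their ordinary generating function is not differentially algebraic. The same conclusion holds in each of the following cases.

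\begin{itemize}
\item The second-order Eulerian polynomials $C_n(q)$, for $q\ne0,1$. In the grammar $x\to xy^2$, $y\to xy^2$ of \cite{CF}, the difference $y-x$ is a constant. So Corollary \ref{trees} applies with $\phi=x(x+1-q)^2$ and $x_0=q$.
\item The Andr\'e polynomials, at any point with $x\ne0$ and $2x\ne y^2$. In the grammar $x\to xy$, $y\to x$, the element $c=2x-y^2$ is a constant and $D(y)=(y^2+c)/2$.
\item Every sequence for which $E$ is meromorphic in the plane with infinitely many poles. Such an $E$ satisfies an equation of order zero with entire coefficients. By \eqref{gessel}, this includes $T_n(x)$ for $x\ne0,1$.
\item The numbers $n^{n-1}$ of rooted labeled trees. Here $E$ is transcendental and $E'=E/(t(1-E))$. As a rational function of $E$, the derivative $E^{(n)}$ has a pole of order $2n-1$ at $E=1$. So $E$ is not D-finite.
\item The Bernoulli polynomials of the second kind, at any $x$. Here $E=t(1+t)^x/\log(1+t)$ has infinitely many linearly independent branches.
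\end{itemize}

The Andr\'e and peak polynomials are also accessible by the method of \cite{BDR}. The last two examples are listed there as beyond that method.

Proposition \ref{key} can be used in the opposite direction as well. Indecomposable permutations have the differentially algebraic series $A=1-1/\sum n!t^n$. By \eqref{euler},
\[
S_0F=\frac1s-\frac1{s^2}\Big(\sum_{n\ge0}n!s^{-n-1}+2\pi ie^{-s}\Big)^{-1},
\]
which has infinitely many components. Hence their exponential generating function is not differentially algebraic. In particular, no grammar on a finite alphabet generates these numbers.

\section{Grammars with Indeterminate Letters}

In this section, we prove Theorem \ref{generic}. The reduction from a polynomial relation to a linear one is the Ostrowski--Kolchin argument \cite{Kolchin}. It is used here as in the criteria for differential transcendence of Hardouin and Singer \cite{HS}.

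\medskip\noindent{\it Proof of Theorem \ref{generic}.}
Add a letter $z$ with the rule $z\to1$. Put $K_1=K(z)$, and let $C_1$ be its field of constants. Let $D$ act coefficientwise on $K_1((1/s))$. The series $F=\sum D^n(w)s^{-n-1}$ satisfies $(s-D)F=w$. The operators $s-D$ and $\partial-z$ commute, so $F_j=(\partial-z)^jF$ satisfies
\[
DF_j=sF_j-w_j,\qquad w_j=(-z)^jw.
\]
By hypothesis, $F_0,\ldots,F_r$ are algebraically dependent over $K_1(s)$ for some $r$.

Extend $D$ to $K_1(s)[y_0,\ldots,y_r]$ by $Dy_j=sy_j-w_j$. The ideal of relations among the $F_j$ is stable under $D$. Choose a monic relation $Q$ with least leading monomial in the degree-lexicographic order, and let $d\ge1$ be its degree. The leading monomial cancels in $DQ-dsQ$, so $DQ=dsQ$. Each partial derivative of $Q$ satisfies the same identity with $d-1$ in place of $d$.

After $d-1$ suitable differentiations we obtain a polynomial $\sum c_jy_j+g$ of degree one on which $D$ acts as multiplication by $s$. Thus $Dc_j=0$ and
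\begin{equation}\label{telescope}
\sum_jc_jw_j=(D-s)g.
\end{equation}
The constants of $K_1(s)$ form the field $C_1(s)$. After clearing denominators, we may assume that $c_j\in C_1[s]$.

Write $g=g_0+p/q$, where $g_0,p,q\in K_1[s]$, the fraction is proper and reduced, and $q$ is monic. By \eqref{telescope}, $h=(s-D)(p/q)$ is a polynomial in $s$. Its degree is at most zero, so $h\in K_1$. Clearing denominators shows that $q$ divides $pDq$, whence $Dq=0$. Now $p/q=\sum D^n(h)s^{-n-1}$. Multiplying by $q$ and taking the coefficient of $s^{-1}$ gives $q(D)h=0$.

The map $\sum s^if_i\mapsto\sum D^i(f_i)$ on $K_1[s]$ kills $(D-s)g_0$. Applying it to \eqref{telescope} gives $\sum_jc_j(D)w_j=-h$. Therefore
\[
q(D)\sum_jc_j(D)\big((-z)^jw\big)=0.
\]
The operator applied to $w$ is a nonzero element of the Weyl algebra over $C_1$. Applying $\Gen$ replaces $D$ by $d/dt$ and $z$ by $z+t$, and it fixes $C_1$. So $\Gen(w,t)$ is D-finite over $K(z,t)$. Clearing denominators and extracting the coefficient of a power of $z$ gives an equation over $K(t)$. Hence the ordinary generating function is D-finite over $K(t)$ as well. \qed

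We close with an indication of why the entire case is delicate. Fix $0<q<1$, and let $a_n=\sum_{m\in\Z}q^{m^2}m^{2n}/n!$. Then
\[
\sum_{n\ge0}a_nt^n=\sum_{m\in\Z}q^{m^2}e^{m^2t},\qquad
\sum_{n\ge0}a_n\frac{n!}{(2n)!}\,t^n=\sum_{m\in\Z}q^{m^2}\cosh(m\sqrt t).
\]
Both are Jacobi theta functions and are differentially algebraic. The second is entire, while the first has a natural boundary and is not D-finite. So, for real sequences, the conjecture becomes false when $n!$ is replaced by $(2n)!/n!$, although the two have the same growth up to an exponential factor.

\end{document}
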